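\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title[Invariants and cohomology of symmetric powers]
{The rationality problem for invariants and cohomology of symmetric powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dimensions of the invariants and of the first cohomology of the symmetric powers of a representation have rational generating series in the classical cases. We show that rationality fails in both degrees. In degree zero we give a linear algebraic group whose ring of invariants has a Hilbert series with a natural boundary. In degree one we show that the dimensions can count the solutions of any Diophantine equation. The latter method also shows that injectivity of a finite sum of rational rotations on the square-integrable functions on a sphere is undecidable.
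\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a finite-dimensional complex representation of a group $\Gamma$. We view $\Sym^kV$ as the space of forms of degree $k$ in a basis of $V$. For $i=0,1$, put
$$P_i(\Gamma,V;T):=\sum_{k\ge0}\dim H^i(\Gamma,\Sym^kV)\,T^k,$$
where $\Gamma$ is assumed finitely generated if $i=1$. The coefficients are integers of polynomial growth. Hence the series is rational exactly when they agree with a quasi-polynomial for large $k$. The rationality problem asks whether this always happens.

The series $P_0$ is the Hilbert series of the ring of invariants. It is rational whenever that ring is finitely generated, in particular for reductive groups. Nagata \cite{Na} showed that finite generation can fail, which answered Hilbert's fourteenth problem. Steinberg \cite{St} and Mukai \cite{Mu} found smaller examples, and Sturmfels and Xu \cite{SX} g gave quasi-polynomial formulas for finitely generated rings of Nagata's type. The failure of finite generation does not decide rationality: the ring $\C+x\C[x,y]$ is not finitely generated, but its Hilbert series is rational. Irrational series are known for section rings of divisors \cite{CS} and for graded local cohomology \cite{CCHS}. We know of no earlier example for the invariants of a linear group with their usual grading.

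The series $P_1$ is rational for lattices in $SL_2(\mathbb R)$, by the Eichler--Shimura isomorphism and the dimension formulas for modular forms. Finis, Grunewald and Tirao \cite{FGT} investigated whether similar formulas exist for lattices in $SL_2(\C)$. Fu \cite{Fu} and Guerrero S\'anchez and Souza \cite{GS} obtained asymptotic estimates for subgroups of products of copies of $SL_2$. Such estimates leave the nature of the error term undetermined.

We answer the rationality problem negatively in both degrees. To describe the first example, let $V$ have basis $x_1,y_1,\ldots,x_9,y_9$, and let $G\subset GL(V)$ be the group of substitutions
$$x_i\mapsto c_ix_i,\qquad y_i\mapsto c\,c_i(y_i+b_ix_i)\qquad(1\le i\le9),$$
where $c,c_i\in\C^*$ and $b_i\in\C$ satisfy
\begin{equation}\label{group}
c_1=c_2=c^3(c_1\cdots c_9)^2=1,\qquad
\sum_ib_i=\sum_iib_i=\sum_ii^3b_i=0.
\end{equation}
For $j\in\Z$, set
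$$d_j:=1+18j(j-1),\qquad \xi_j:=T^{d_j},\qquad \eta:=T^{18}.$$

\begin{thm}\label{thmA}
The Hilbert series of the invariants of $G$ is
\begin{equation}\label{series}
\begin{aligned}
P_0(G,V;T)={}&\frac1{1-\eta}
+\frac1{1-\eta}\sum_{j\in\Z}\frac{\xi_j}{(1-\xi_j)(1-\xi_{j+1})}\\
&+\frac{\eta}{(1-\eta)^2}\sum_{j\in\Z}
\frac{\xi_j(1+\xi_j\eta)}{(1-\xi_{j-1})(1-\xi_j)(1-\xi_{j+1})}.
\end{aligned}
\end{equation}
It has the unit circle as a natural boundary. In particular it is neither rational nor algebraic.
\end{thm}

In degree one the coefficients can count the solutions of an arbitrary equation.

\begin{thm}\label{thmB}
From a polynomial $Q\in\Z[X_1,\ldots,X_r]$ one can compute a finitely presented group $\Gamma$ and a homomorphism $\Gamma\to GL_{r+1}(\Z[1/2])$ such that, for $V=\C^{r+1}$ and all $k\ge1$,
$$\dim H^1(\Gamma,\Sym^kV)
=\#\{m\in\Z_{\ge0}^r: Q(m)=0,\ 2(m_1+\cdots+m_r)=k\}.$$
\end{thm}

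For example, $Q=X_2-X_1^2$ gives a representation of dimension $3$ for which $P_1$ is the theta series $\sum_{m\ge0}T^{2m(m+1)}$, up to its constant term. Theorem \ref{thmB} also implies that, in some fixed dimension, no algorithm decides whether $H^1(\Gamma,\Sym^kV)=0$ for all $k\ge1$.

The proof of Theorem \ref{thmB} has a version for compact groups. Conley, Greb\'{\i}k and Pikhurko \cite{CGP} call the sphere fractionally divisible by rotations $g_1,\ldots,g_N$ if $\sum_ig_if=1$ for some non-constant $f\in L^2(S^{n-1})$. Equivalently, $\sum_ig_i$ is not injective on $L^2(S^{n-1})$. They prove that this does not happen for generic rotations. We show that it cannot be tested for given ones.

\begin{thm}\label{thmC}
There is an integer $n$ for which no algorithm decides, given distinct $g_1,\ldots,g_N\in SO_n(\Q)$, whether $g_1+\cdots+g_N$ is injective on $L^2(S^{n-1})$.
\end{thm}

The passage from invariants to plane curves is Nagata's, and the choice of nine points on a cuspidal cubic follows Steinberg. The encoding of Diophantine equations by Euler operators is known from differential equations; see Adler \cite{Ad} and Denef and Lipshitz \cite{DL}. Our step is to obtain such operators from finitely many invertible linear substitutions without creating extra solutions.

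Section 2 describes the invariants of $G$ by linear systems on a rational surface. Section 3 sums their dimensions and proves Theorem \ref{thmA}. Theorem \ref{thmB} is proved in Section 4, and Theorem \ref{thmC} in Section 5.

\section{Invariants and linear systems}

The points $p_i:=(1:i:i^3)$, $1\le i\le9$, are smooth points of the irreducible cubic $w_0^2w_2=w_1^3$. Let $X$ be the blow-up of $\mathbb P^2$ at these points. Denote the class of a line by $H$, the exceptional curves by $e_1,\ldots,e_9$, and the strict transform of the cubic by $C$. The class of $C$ is
$$F:=3H-e_1-\cdots-e_9=-K_X.$$
Since $C$ is irreducible and $F^2=0$, the class $F$ is nef. Define
$$\Lambda:=\Z e_1\oplus\Z e_2\oplus\Z F\subset\Pic X,\qquad
\delta\Big(dH-\sum_im_ie_i\Big):=9d-\sum_im_i.$$

The first lemma is the correspondence of Nagata \cite{Na} (see also \cite{Mu}), restricted to the invariants of a torus.

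\begin{lem}\label{nagata}
For every $k\ge0$,
$$(\Sym^kV)^G\cong\bigoplus_{D\in\Lambda,\ \delta(D)=k}H^0(X,D).$$
\end{lem}

\begin{proof}
Let $U\subset G$ be the subgroup on which $c$ and all $c_i$ equal $1$. It translates the functions $u_i:=y_i/x_i$ by $b_i$. Hence the $U$-invariants of $\C[x^{\pm1},y]$ form the ring $\C[x^{\pm1}][w_0,w_1,w_2]$, where
$$w=(w_0,w_1,w_2):=\sum_iu_i\,(1,i,i^3).$$
An element of this ring that has degree $a_i$ in the pair $(x_i,y_i)$ and total degree $d$ in the $y_i$ is of the form $x_1^{a_1}\cdots x_9^{a_9}\psi(w)$, with $\psi$ a form of degree $d$. It is a polynomial in $x$ and $y$ if and only if $\deg_{u_i}\psi(w)\le a_i$ for all $i$.

Any eight of the vectors $(1,i,i^3)$ span $\C^3$. Thus, for $\psi\ne0$,
$$\deg_{u_i}\psi(w)=d-\mult_{p_i}\psi.$$
The polynomial $U$-invariants of multidegree $(a,d)$ are therefore identified with $H^0(X,D)$, where $D=dH-\sum_i(d-a_i)e_i$. Their total degree is $\sum_ia_i=\delta(D)$.

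The diagonal elements of $G$ act on this space by $c^d\prod_ic_i^{a_i}$. The three characters set equal to $1$ in \eqref{group} correspond to $e_1$, $e_2$ and $F$. So the action is trivial exactly when $D\in\Lambda$.
\end{proof}

Linear systems through nine points of a cubic are well understood; see \cite{Ha}. We need only the classes in $\Lambda$, which we treat directly. For $j\in\Z$, put
$$E_j:=(1-j)e_1+je_2+j(j-1)F.$$
Then $\delta(E_j)=d_j$, $\delta(F)=18$, and
\begin{equation}\label{intersections}
E_j^2=-1,\quad E_j\cdot F=1,\quad E_j\cdot E_{j+1}=0,\quad
E_{j-1}+E_{j+1}=2E_j+2F.
\end{equation}

\begin{lem}\label{curves}
The only irreducible curve $Z\subset X$ with $Z\cdot F=0$ is $C$. Each $E_j$ is the class of an irreducible curve.
\end{lem}

\begin{proof}
Suppose that $Z\ne C$ is irreducible and $Z\cdot F=0$. Then $Z$ is the strict transform of a plane curve $\psi=0$ of degree $d\ge1$, whose multiplicities $m_i$ at the $p_i$ have sum $3d$. The polynomial $\psi(1,\tau,\tau^3)$ is nonzero and has degree at most $3d$. It is therefore a nonzero multiple of $\prod_i(\tau-i)^{m_i}$, and its coefficient of $\tau^{3d-1}$ is nonzero. But no monomial of degree $d$ in $1,\tau,\tau^3$ equals $\tau^{3d-1}$. This proves the first claim.

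By Riemann--Roch, $\chi(E_j)=1$. Since $(K_X-E_j)\cdot F<0$, we have $h^2(E_j)=0$, so $E_j$ is effective. By the first claim and $E_j\cdot F=1$, it is represented by $Z+mC$ with $Z$ irreducible and $m\ge0$. Now $Z^2=-1-2m$ and $K_X\cdot Z=-1$. Adjunction gives $Z^2+K_X\cdot Z\ge-2$, and hence $m=0$.
\end{proof}

For integers $p,m\ge0$, define
$$g(p,m):=\sum_{i=1}^p\max\{m-i+1,0\}.$$

\begin{lem}\label{sections}
The effective classes of $\Lambda$, each listed once, are
\begin{enumerate}
\item $mF$ with $m\ge0$, for which $h^0=1$;
\item $pE_j+qE_{j+1}+mF$ with $j\in\Z$, $p\ge1$ and $q,m\ge0$, for which
$$h^0=1+g(p,m)+g(q,m).$$
\end{enumerate}
\end{lem}

\begin{proof}
An effective divisor $D$ satisfies $D\cdot F\ge0$. If $D\cdot F=0$, then $D$ is a multiple of $C$ by Lemma \ref{curves}. This gives (1).

Let $D=\alpha e_1+\beta e_2+\gamma F$ with $a:=D\cdot F=\alpha+\beta>0$. Write $\beta=aj+q$ with $0\le q<a$, and put $p=a-q$. This gives the unique expression
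$$D=pE_j+qE_{j+1}+mF,\qquad p\ge1,\ q\ge0,\ m\in\Z.$$
The divisor $E_j+E_{j+1}+C$ meets each of its components non-negatively, so it is nef. Its intersection with $D$ is $2m$. Thus $D$ is effective if and only if $m\ge0$.

Assume $m\ge0$. If $p>m$, then $D\cdot E_j=m-p<0$, so $E_j$ is a fixed component. Removing it changes neither $h^0$ nor $g(p,m)$. The same applies to $q$. We may therefore assume $0\le p,q\le m$.

The case $p=q=0$ is (1). Otherwise $D$ is nef and $D\cdot F>0$, so $D-K_X=D+F$ is nef and big. The Kawamata--Viehweg theorem states that $H^i(X,K_X+L)=0$ for $i>0$ when $L$ is nef and big \cite[Theorem 4.3.1]{La}. Hence
$$h^0(D)=\chi(D)=1+m(p+q)-\binom p2-\binom q2=1+g(p,m)+g(q,m).\qedhere$$
\end{proof}

\section{The Hilbert series}

Write $P(T):=P_0(G,V;T)$.

\begin{lem}\label{formula}
Formula \eqref{series} holds for $|T|<1$.
\end{lem}

\begin{proof}
From the definition of $g$,
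$$\Phi(\xi):=\sum_{p,m\ge0}g(p,m)\xi^p\eta^m
=\frac{\xi\eta}{(1-\xi)(1-\xi\eta)(1-\eta)^2}.$$
By Lemmas \ref{nagata} and \ref{sections},
$$P(T)=\frac1{1-\eta}+\sum_{j\in\Z}\Big(
\frac{\xi_j}{(1-\xi_j)(1-\xi_{j+1})(1-\eta)}
+\frac{\Phi(\xi_j)}{1-\xi_{j+1}}
+\frac{\xi_j\Phi(\xi_{j+1})}{1-\xi_j}\Big).$$
Shift $j$ by one in the last term. The last relation in \eqref{intersections} gives $\xi_{j-1}\xi_{j+1}=\xi_j^2\eta^2$, so the coefficient of $\Phi(\xi_j)$ becomes
$$\frac1{1-\xi_{j+1}}+\frac{\xi_{j-1}}{1-\xi_{j-1}}
=\frac{1-\xi_j^2\eta^2}{(1-\xi_{j-1})(1-\xi_{j+1})}.$$
Cancelling $1-\xi_j\eta$ gives \eqref{series}.
\end{proof}

It remains to show that the poles of the summands do not cancel.

\begin{lem}\label{radial}
Let $\ell>29$ be a prime with $\ell\equiv1\pmod{28}$, and let $\zeta$ be a primitive $\ell$-th root of unity. Then $(1-r)P(r\zeta)$ has a nonzero limit as $r\to1^-$.
\end{lem}

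\begin{proof}
\textbf{Step 1.} We locate the singular factors.

Put $s=2j-1$, so that $2d_j=9s^2-7$. Since $7$ is a square modulo $\ell$, the set $J:=\{j:\ell\mid d_j\}$ is nonempty. For $j\in J$, the residue of $s$ modulo $\ell$ is determined up to sign. It is not $\pm1$ or $\pm2$, because $\ell>29$. Two elements of $J$ differ by $0$ or $\pm s$ modulo $\ell$, so they never differ by $1$ or $2$.

Consequently each summand of \eqref{series} has at most one factor $1-\xi_i$ with $i\in J$ in its denominator. At $T=r\zeta$ this factor equals $1-r^{d_i}$. All other factors in the denominators are bounded away from zero, uniformly in $r$ and $j$.

\textbf{Step 2.} We pass to the limit term by term.

For positive integers $a,b$ and $0<r<1$,
$$(1-r)r^a\le\frac{(1-r)r^a}{1-r^b}
=\frac{r^a}{1+r+\cdots+r^{b-1}}\le\frac1{\min\{a,b\}}.$$
So $1-r$ times the $j$-th summand of either sum in \eqref{series} is $O(1/(1+j^2))$, uniformly in $r$. Dominated convergence therefore applies.

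Fix $j\in J$ and put $z:=\zeta^{18}$. At $T=\zeta$ we have
$$\eta=z,\qquad \xi_j=1,\qquad \xi_{j-1}=u:=z^{1-s},\qquad \xi_{j+1}=v:=z^{1+s},$$
as well as $\xi_{j-2}=u^2z^2$ and $\xi_{j+2}=v^2z^2$. The factor $1/(1-\xi_j)$ occurs in two summands of the first sum and three of the second. At $T=\zeta$ its coefficients add up to
\begin{align*}
A:={}&\frac{1+z}{(1-u)(1-v)}\\
&+\frac z{(1-z)^2}\Big(\frac{1+z}{(1-u)(1-v)}
+\frac u{(1-u)(1-uz)}+\frac v{(1-v)(1-vz)}\Big).
\end{align*}
This is symmetric in $u$ and $v$, so it is the same for all $j\in J$. Hence
$$\lim_{r\to1^-}(1-r)P(r\zeta)=A\sum_{j\in J}\frac1{d_j}.$$

\textbf{Step 3.} We show that $A\ne0$.

Work in the localization of $\Z[\zeta]$ at the prime $(1-z)$, whose residue field is $\mathbb F_\ell$. There $(1-z^a)/(1-z)\equiv a$ for every integer $a$. Thus
$$(1-z)^4A\equiv\frac2{1-s^2}+\frac1{(1-s)(2-s)}+\frac1{(1+s)(2+s)}
=\frac{12}{(1-s^2)(4-s^2)},$$
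which is nonzero in $\mathbb F_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The formula is Lemma \ref{formula}. There are infinitely many primes $\ell\equiv1\pmod{28}$, so the roots of unity in Lemma \ref{radial} are dense in the unit circle. The function $P$ is unbounded near each of them. It therefore extends across no arc of the circle.
\end{proof}

\section{The first cohomology}

Let $S$ be a polynomial ring over $\C$, and let $\mathcal G$ be a group of invertible linear substitutions of its variables. By a \emph{system} we mean finitely many equations
\begin{equation}\label{system}
\sum_{j=1}^sa_{ij}f_j=0,\qquad a_{ij}\in\Q[\mathcal G],
\end{equation}
in unknowns $f_1,\ldots,f_s\in S$. Its space of solutions is graded by degree.

Let $D\subset S$ be a subspace. We call a linear map $\Theta:D\to S$ \emph{definable} if there is a system in $f$, $g$ and some auxiliary unknowns with two properties. For $f\notin D$ it has no solution. For each $f\in D$ it has exactly one solution, and in that solution $g=\Theta f$. The uniqueness includes the auxiliary unknowns. Rational linear combinations and composites of definable maps are definable on their natural domains, by joining the corresponding systems.

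\begin{lem}\label{kernel}
Let $\Theta_i:D_i\to S$, $1\le i\le r$, be definable maps that preserve $D:=\bigcap_iD_i$ and commute on it. From $Q\in\Q[X_1,\ldots,X_r]$ one can compute a system whose graded space of solutions is isomorphic to the kernel of $Q(\Theta_1,\ldots,\Theta_r)$ on $D$. For fixed $\Theta_i$, the number of unknowns can be chosen to depend only on a bound for $\deg Q$.
\end{lem}

\begin{proof}
Write $Q=\sum_\alpha q_\alpha X^\alpha$, and let $d\ge1$ bound its degree. Join systems defining $f_\alpha=\Theta^\alpha f$ for all $|\alpha|\le d$. Those with $|\alpha|=1$ force $f\in D$, and every other unknown is then uniquely determined by $f$. Finally add the equation $\sum_\alpha q_\alpha f_\alpha=0$.
\end{proof}

Now take $S=\C[x_0,\ldots,x_r]$ and $\mathcal G=GL_{r+1}(\Z[1/2])$.

\begin{lem}\label{euler}
For $1\le i\le r$, let $D_i$ be the space of polynomials that are even in $x_i$ and independent of $x_0$. The Euler operator $\theta_i:=x_i\,\partial/\partial x_i$ is definable on $D_i$.
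\end{lem}

\begin{proof}
Write $x=x_i$ and $y=x_0$, and treat the other variables as coefficients. Let $W^+$ be the space of polynomials even in both $x$ and $y$, and $W^-$ the space of those odd in both. Define three elements of $\Z[\mathcal G]$ by
\begin{align*}
th&=h(x,2y),\\
\Delta h&=h(x+y,y)-h(x-y,y),\\
\Sigma h&=h(x,x+y)+h(x,x-y).
\end{align*}
Parity conditions are equations of the form \eqref{system}, and independence of $y$ is the equation $tf=f$.

Both $\Delta$ and $\Sigma$ map $W^-$ into $W^+$. We claim that
\begin{equation}\label{bijection}
\Delta:W^-\longrightarrow y^2W^+\quad\text{is bijective.}
\end{equation}
Indeed, $\Delta h$ vanishes at $y=0$, so it lies in $y^2W^+$. If $\Delta h=0$, then $h$ is independent of $x$; being odd in $x$, it is zero. In degree $2e$ in $(x,y)$, each side of \eqref{bijection} is spanned by $e$ monomials. This proves the claim.

Consider the system consisting of the conditions $f\in D_i$ and $p,h,h'\in W^-$, together with
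$$tp=2p,\qquad \Delta f-2p=(t-2)h,\qquad \Sigma h=\Delta h',\qquad 2g=\Sigma p.$$
Fix $f\in D_i$. Then $\Delta f\in W^-$, and its term of degree one in $y$ is $2y\,\partial f/\partial x$. The operator $t-2$ multiplies $y^a$ by $2^a-2$. So the first two equations force $p=y\,\partial f/\partial x$, and they determine $h$ up to adding $y\phi(x)$ with $\phi$ odd.

By \eqref{bijection}, the third equation is solvable if and only if $h(x,x)=0$, and then $h'$ is unique. For $h\in W^-$ the polynomial $h(x,x)$ is even and divisible by $x^2$. Hence exactly one choice of $\phi$ makes it vanish. The last equation now gives $g=p(x,x)=x\,\partial f/\partial x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Apply Lemma \ref{kernel} with $\Theta_i=\theta_i/2$ and $D=\C[x_1^2,\ldots,x_r^2]$. The kernel of $Q(\Theta)$ is spanned by the monomials $x_1^{2m_1}\cdots x_r^{2m_r}$ with $Q(m)=0$. We obtain a system \eqref{system} whose solutions of degree $k$ form a space of the required dimension.

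Let $F_0$ be the free group on the substitutions that occur in this system. Put $\Gamma_0:=F_0\times\langle\sigma\rangle$, where $\sigma$ has infinite order and acts on $V$ as the scalar $2$. After clearing denominators, write $a_{ij}=\sum_\gamma n_{ij\gamma}\gamma$ with $n_{ij\gamma}\in\Z$ and $\gamma\in F_0$. Let $\Gamma$ be obtained from $\Gamma_0$ by adjoining generators $z_1,\ldots,z_s$ and the relators
$$R_i:=\prod_{j,\gamma}\gamma z_j^{n_{ij\gamma}}\gamma^{-1},$$
with the factors in any fixed order. This group is finitely presented. It acts on $V$, with each $z_j$ acting trivially.

Let $k\ge1$. Since $\sigma$ acts on $\Sym^kV$ by $2^k\ne1$, every class in $H^1(\Gamma,\Sym^kV)$ contains exactly one cocycle $c$ with $c(\sigma)=0$. For $\gamma\in\Gamma_0$, the relation $c(\sigma\gamma)=c(\gamma\sigma)$ gives $2^kc(\gamma)=c(\gamma)$. So $c$ vanishes on $\Gamma_0$ and is determined by the forms $f_j:=c(z_j)$. The only constraints on these forms are
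$$0=c(R_i)=\sum_{j,\gamma}n_{ij\gamma}\,\gamma f_j.$$
Thus $H^1(\Gamma,\Sym^kV)$ is isomorphic to the space of solutions of degree $k$.
\end{proof}

We use the theorem of Davis, Putnam, Robinson and Matiyasevich in the following form \cite{Ma}. There is a polynomial $Q_0\in\Z[Y,X_1,\ldots,X_r]$ such that no algorithm decides, for a given integer $M$, whether $Q_0(M,X)=0$ has a solution in non-negative integers. By the four squares theorem, there is also such a polynomial for solutions in integers.

Apply Theorem \ref{thmB} to $Q_0(M,X)$ with one unused variable added, so that any solution gives one with $k\ge1$. This shows that the vanishing of $H^1(\Gamma,\Sym^kV)$ for all $k\ge1$ is undecidable in a fixed dimension.

\section{Sums of rotations on the sphere}

In this section $\mathcal G$ is an orthogonal group over $\Z[1/13]$, and the spherical Laplacian replaces the Euler operator.

Fix three of the variables, say $x,y,z$. Let $W\subset S$ be the span of the monomials of even total degree in them. As a representation of $O_3(\mathbb R)$, the space $W$ is a direct sum of copies of the spaces $\mathcal H_l$ of spherical harmonics, with $l$ even. In spherical coordinates about the $z$-axis, $\mathcal H_l$ has the basis
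$$P_l^m(\cos\vartheta)\cos m\varphi\quad(0\le m\le l),\qquad
P_l^m(\cos\vartheta)\sin m\varphi\quad(1\le m\le l).$$
Here $P_l^m$ is the associated Legendre function and $P_l=P_l^0$. Let $D\subset W$ be spanned by the copies of $P_l(\cos\vartheta)$ with $l\ge2$. Let $L$ act on these copies by $l(l+1)$.

\begin{lem}\label{laplace}
The operator $L$ is definable on $D$.
\end{lem}

\begin{proof}
Let $W^+$ and $W^-$ be the parts of $W$ that are even and odd in $y$. They are spanned by the cosine and the sine vectors respectively. Let $\pi_m$ be the projection of $W^+$ onto the vectors involving $\cos m\varphi$. Let $t$ be the rotation about the $z$-axis through the angle $\alpha$ with $e^{i\alpha}=(5+12i)/13$; it has infinite order. Let $s$ exchange $x$ and $z$; it preserves $W^+$.

\textbf{Step 1.} The map $\pi_0$ is definable on $W^+$.

The operator $t-t^{-1}$ sends $\sin m\varphi$ to a nonzero multiple of $\cos m\varphi$. So it maps $W^-$ bijectively onto $\ker\pi_0$. The required system is
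$$f,g\in W^+,\qquad h\in W^-,\qquad tg=g,\qquad f=g+(t-t^{-1})h.$$

\textbf{Step 2.} We compute $T_m:=\pi_0s\pi_ms$ on $D$ for $m=0,2$.

The operator $T_m$ multiplies $P_l(\cos\vartheta)$ by a scalar $c_m$. The addition theorem for Legendre functions gives
$$P_l(\sin\vartheta\cos\varphi)=P_l(0)P_l(\cos\vartheta)
+2\sum_{m=1}^l\frac{(l-m)!}{(l+m)!}P_l^m(0)P_l^m(\cos\vartheta)\cos m\varphi.$$
The left side is $s$ applied to $P_l(\cos\vartheta)$. Since $\pi_0$ preserves values at $(0,0,1)$, the scalar $c_m$ is the value of the $m$-th term at $(1,0,0)$.

Put $\lambda=l(l+1)$. Legendre's equation gives $P_l^2(0)=P_l''(0)=-\lambda P_l(0)$. Also $(l+2)!/(l-2)!=\lambda(\lambda-2)$. Hence, for even $l\ge2$,
\begin{equation}\label{scalars}
c_0=P_l(0)^2\ne0,\qquad c_2=\frac{2\lambda}{\lambda-2}\,c_0.
\end{equation}

\textbf{Step 3.} The map $\pi_2$ is definable on the part of $W^+$ with $l\ge2$.

The element $b:=t+t^{-1}-2\cos2\alpha$ lies in $\Q[\mathcal G]$. It acts diagonally on $W^+$, and its kernel is the image of $\pi_2$. Consider the system
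$$f,g,h\in W^+,\qquad bg=0,\qquad f=g+bh,\qquad \pi_0sh=0,$$
where the last condition is expressed by Step 1. On a copy of $\mathcal H_0$ it forces $f=g=h=0$. On a copy of $\mathcal H_l$ with $l\ge2$, the two middle equations give $g=\pi_2f$ and determine $h$ up to the line $\ker b$. Since $c_2\ne0$, the map $\pi_0s$ takes this line isomorphically onto the image of $\pi_0$. So the last equation selects exactly one $h$.

It follows that membership in $D$ and the maps $T_0,T_2$ on $D$ are expressed by systems whose auxiliary unknowns are unique. By \eqref{scalars}, we have $c_2-2c_0\ne0$ and $\lambda(c_2-2c_0)=2c_2$. Therefore $L$ is defined by
$$f,g\in D,\qquad (T_2-2T_0)g=2T_2f.\qedhere$$
\end{proof}

Next we turn a system into a single sum of distinct rotations.

\begin{lem}\label{reduction}
From a system over $O_{n_0}(\Z[1/13])$ with $s$ unknowns, one can compute distinct $g_1,\ldots,g_N\in SO_n(\Q)$, where $n=n_0+2s+6$, with the following property. The system has a nonzero solution if and only if $\sum_ig_i$ is not injective on $L^2(S^{n-1})$.
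\end{lem}

\begin{proof}
We add coordinate planes in four steps. Each step preserves the existence or non-existence of a nonzero polynomial solution. Polynomials are given the Gaussian inner product, for which orthogonal substitutions are unitary.

\textbf{Step 1.} We pass to determinant one.

Add a plane with coordinates $u,v$. Multiply every substitution of determinant $-1$ by the reflection $v\mapsto-v$. Require each unknown to be invariant under the rotation of the new plane through $\alpha$. The new solutions are the old ones tensored with $\C[u^2+v^2]$.

\textbf{Step 2.} We pass to one equation in one unknown.

Replace the matrix $A$ of the system by the $s\times s$ matrix $B=A^*A$, where $g^*=g^{-1}$. It has the same kernel. Add $s$ planes, with polynomial ring $S'$. Let $\epsilon_i$ act by $-1$ on the $i$-th plane, and let $\kappa$ permute the planes cyclically, so that $\kappa\epsilon_i\kappa^{-1}=\epsilon_{i+1}$. All of these are rotations. The elements
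$$e_{ij}:=\kappa^{i-j}\,\frac{1-\epsilon_j}2\prod_{m\ne j}\frac{1+\epsilon_m}2$$
satisfy the relations of matrix units, and $e_{11}S'\ne0$. The kernel of
$$a:=\sum_{i,j}B_{ij}e_{ij}+1-\sum_ie_{ii}$$
is therefore isomorphic to $(\ker B)\otimes e_{11}S'$.

\textbf{Step 3.} We make the coefficients non-negative integers.

Clear denominators and write $a=a_+-a_-$, where $a_\pm$ have non-negative integer coefficients. Let $c$ be an integer larger than the sum of all these coefficients. Add a plane on which $\epsilon$ acts by $-1$, and put
$$a':=a_++\epsilon a_-+c(1+\epsilon).$$
On polynomials odd under $\epsilon$, this acts as $a$. On even ones it acts as $a_++a_-+2c$, which is injective because $\|a_++a_-\|<2c$.

\textbf{Step 4.} We make the rotations distinct.

Write $a'=h_1+\cdots+h_N$, where the $h_i$ are rotations over $\Z[1/13]$. Add a last plane, and let $\tau$ be its rotation with eigenvalues $\omega^{\pm1}$, where
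$$\omega=\frac{3+4\sqrt{-1}}5=\frac{2+\sqrt{-1}}{2-\sqrt{-1}}.$$
The rotations $g_i:=h_i\tau^i$ are distinct. On the eigenspace where $\tau=\omega^j$, their sum acts as $\sum_i\omega^{ij}h_i$. For $j=0$ this is $a'$.

For $j\ne0$, choose the prime $\mathfrak p$ above $5$ at which $\omega^j$ has positive valuation. On forms of any fixed degree in the previous variables,
$$\omega^{-j}\sum_i\omega^{ij}h_i\equiv h_1\pmod{\mathfrak p}.$$
Since $h_1$ is invertible modulo $\mathfrak p$, the sum is injective on this eigenspace.

Finally, $L^2(S^{n-1})$ is the Hilbert sum of the spaces of spherical harmonics. The polynomial ring is a direct sum of copies of the same spaces, each of which occurs. So $\sum_ig_i$ is injective on one exactly when it is injective on the other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $Q_0(Y,X_1,\ldots,X_r)$ be a polynomial for which the solvability of $Q_0(M,X)=0$ in integers is undecidable.

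The eigenvalues of $L/2$ on $D$ are the integers $\phi(m):=m(2m+1)$ with $m\ge1$. We have $\phi(m+1)-\phi(m)=4m+3$, and $\phi(1),\ldots,\phi(4)$ represent all residues modulo $4$. Hence
$$\phi(m_1)-\phi(m_2)-\phi(m_3)+\phi(m_4)+\phi(m_5)$$
ranges over exactly $\Z$ as the $m_i$ range over the positive integers. Replace each $X_i$ in $Q_0(M,X)$ by the corresponding signed sum of five new variables. The resulting polynomial $Q_M$ has a zero with all coordinates in $\phi(\Z_{\ge1})$ if and only if $Q_0(M,X)=0$ is solvable in integers.

Take $5r$ disjoint triples of variables, with operators $L_1,\ldots,L_{5r}$ as in Lemma \ref{laplace}. On the intersection of their domains they are simultaneously diagonalizable, and every combination of eigenvalues occurs. Apply Lemma \ref{kernel} to $Q_M$ and $\Theta_i=L_i/2$. We get a system that has a nonzero solution exactly when $Q_0(M,X)=0$ is solvable. Its numbers of variables and unknowns do not depend on $M$. Lemma \ref{reduction} converts it into a sum of distinct rational rotations in a dimension independent of $M$, which proves the theorem.
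\end{proof}

\begin{rmk}
Our counterexamples in degree one begin with $\dim V=3$. We do not know whether $P_1(\Gamma,V;T)$ is always rational when $\Gamma$ is finitely presented and $\dim V=2$. Nor do we know whether the problem in Theorem \ref{thmC} is decidable on $S^2$. The construction says nothing about the lattices studied in \cite{FGT}.
\end{rmk}

\end{document}
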